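# The Direct Current Resistivity of QED₃: Saturation at Low Temperature and Exact High Temperature Laws.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct current resistivity $\rho$ of massless three dimensional U(1) gauge theory with $N_f$ four-component flavours is derived from gauge invariant kinetic theory. At leading order in $1/N_f$ it is $R(T/\alpha)/N_f^2$, where $\alpha=e^2N_f/8$ and $R$ solves an explicit variational problem. It is proved that $R$ has a finite, non-zero limit as $T\to0$. This replaces the law $\rho\propto T^{1-O(1/N_f)}$ proposed for the model. For $T\gg\alpha$ the large-$N_f$ resistivity falls as $T^{-3/2}$, and the coefficient is bounded analytically to within seven per cent. At any fixed $N_f$ the high temperature behaviour is instead $(\ln T/T)^{3/2}$, owing to fermion–photon conversion. The first two terms of this law are obtained in closed form, with no expansion in $1/N_f$.

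## 1. Introduction.

Three dimensional electrodynamics (QED₃) is used as an effective theory of nodal excitations in doped antiferromagnets and of Dirac spin liquids. It is free in the ultra violet, and for large $N_f$ it flows to an interacting fixed point below the scale $\alpha$. The resistivity is a natural probe of this flow.

Campbell-Smith and Mavromatos [1], following [2], proposed that for $T\ll\alpha$

$$\rho\propto T^{\,1-1/(4\pi N_f)}. \tag{1.1}$$

The linear factor came from a heuristic estimate of the carrier velocity. The correction to the exponent came from the Landau gauge wavefunction renormalization, and its gauge independence was left to be checked.

Other work suggests a different picture. Scaling predicts a constant resistivity at a two dimensional quantum critical point [3]. Boltzmann equations have been solved numerically for Dirac fermions coupled to Chern–Simons fields [4], and recently for such fermions in the presence of a spinon Fermi surface [5]. Those theories contain no Maxwell scale. In four dimensional QED the conductivity is known at weak coupling [6] and at large $N_f$ [7, 8]. I know of no controlled calculation of the temperature dependence in QED₃, and of no weak coupling calculation of its conductivity.

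The results of this paper are as follows, with $t=T/\alpha$ and with $\hbar$, the carrier charge and the velocity set to one.

**I.** At leading order in $1/N_f$, $\rho=R(t)/N_f^2$, with $R$ given by (2.6). The function $R$ is finite, positive and continuous on $[0,\infty)$, and

$$R(t)=R(0)+O\big(t\ln(1/t)\big),\qquad R(0)>0. \tag{1.2}$$

**II.** As $t\to\infty$,

$$R(t)\simeq\frac{8\sqrt{\pi\ln2}}{\lambda}\;t^{-3/2},\qquad 1.779\le\lambda\le2.016 . \tag{1.3}$$

**III.** For every fixed $N_f$, as $T/e^2\to\infty$,

$$\rho=\frac{\sqrt\pi}{128N_f\ln^22}\left(\frac{e^2}{T}\ln\frac{T}{e^2}\right)^{3/2}\left[\sqrt{\sqrt2-1}+4\sqrt{\frac{N_f\ln2}{L}}+o(L^{-1/2})\right], \tag{1.4}$$

where $L=\frac12\ln(T/e^2)$.

The starting point throughout is the standard reduction of the Kubo formula to a linearized Boltzmann equation [6–8]. Result I is proved for that equation. Results II and III are asymptotic derivations of the kind usual in thermal field theory, in which the omitted terms are controlled by power counting. No numerical solution is used.

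Section 2 sets up the kinetic theory. Sections 3, 4 and 5 derive results I, II and III. Section 6 compares them with other approaches, and section 7 concludes.

## 2. Kinetic Theory of the Resistivity.

### 2.1 The model and the variational principle.

The theory is non-compact, and is taken at zero chemical potential in its normal phase:

$$\mathcal L=-\frac{1}{4e^2}F_{\mu\nu}F^{\mu\nu}+\sum_{j=1}^{N}\bar\psi_j\gamma^\mu(i\partial_\mu+a_\mu)\psi_j,\qquad N=2N_f, \tag{2.1}$$

where each $\psi_j$ has two components. The resistivity relates the fermion current to the total electric field acting on the fermions. This is the holon resistivity in the Ioffe–Larkin rule [9]. At the orders considered it also equals the resistivity of the flavour current, which is the electric current of $\tau_3$-QED₃ [10].

Set $T=1$ and write $f(\varepsilon)=1/(e^\varepsilon+1)$, $w=f(1-f)$, and $n_B$ for the Bose function. Label a fermion state by its signed energy $\varepsilon$ and its unit velocity $\mathbf v$, so that its momentum is $\varepsilon\mathbf v$. A field $E$ along $x$ produces

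$$\delta f=E\,w\,\chi,\qquad \chi=\phi(|\varepsilon|)\,v_x .$$

This perturbation is odd under charge conjugation. The gauge field fluctuations are even, so they remain in equilibrium.

The variational form of the Boltzmann equation [6] is

$$\rho=\frac1N\inf_\phi\frac{Q[\phi]}{J[\phi]^2},\qquad J[\phi]=\frac1{2\pi}\int_0^\infty p\,w\,\phi\,dp . \tag{2.2}$$

Here $Q$ is one half of the sum, over all transitions, of the equilibrium rate per unit area and flavour times the squared change in $\chi$. Every process contributes a non-negative term. Hydrodynamic long-time tails, which are of higher order and logarithmic in the frequency, are excluded as usual.

### 2.2 The collision term at leading order in $1/N_f$.

At this order a fermion emits or absorbs one quantum of the gauge field, whose propagator is dressed with fermion bubbles [7, 8]. For a transition $(\varepsilon,\mathbf v)\to(\varepsilon',\mathbf v')$ through an angle $\vartheta\in(-\pi,\pi)$, define

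$$\omega=\varepsilon-\varepsilon',\quad u=\varepsilon+\varepsilon',\quad q=|\varepsilon\mathbf v-\varepsilon'\mathbf v'|,\quad K=q^2-\omega^2=4\varepsilon\varepsilon'\sin^2\tfrac\vartheta2,\quad k=\sqrt{|K|}.$$

Scattering has $K>0$. Pair creation and annihilation have $K<0$.

The electric and transverse propagators are $16/(Nd_i)$, for $i=0,T$, where

$$d_i=tK_i+\Pi_i,\qquad K_0=q^2,\quad K_T=K. \tag{2.3}$$

The squared spinor matrix elements are

$$V_0=\cos^2\tfrac\vartheta2,\qquad V_T=\frac{u^2}{q^2}\sin^2\tfrac\vartheta2 .$$

Gauge dependent terms in the propagator drop out, because they multiply conserved on-shell currents. The golden rule rate is $(32/N)|1+n_B(\omega)|\sum_iV_i|\mathrm{Im}\,\Pi_i|/|d_i|^2$. Multiplying by $f(\varepsilon)[1-f(\varepsilon')]$ and integrating over the overall orientation gives

$$Q=\frac{1}{8\pi^3N}\int d\mu_t\,\Delta[\phi],\qquad \Delta[\phi]=\big|\phi(|\varepsilon|)\mathbf v-\phi(|\varepsilon'|)\mathbf v'\big|^2, \tag{2.4}$$

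$$d\mu_t=\frac{|\varepsilon\varepsilon'|\,d\varepsilon\,d\varepsilon'\,d\vartheta}{\sinh\frac{|\omega|}2\cosh\frac\varepsilon2\cosh\frac{\varepsilon'}2}\sum_iV_i\frac{|\mathrm{Im}\,\Pi_i|}{|d_i|^2}. \tag{2.5}$$

Hence $\rho=R(t)/N_f^2$, with

$$R(t)=\frac1{8\pi}\inf_\phi\frac{\int d\mu_t\,\Delta[\phi]}{\left(\int_0^\infty pw\phi\,dp\right)^2}. \tag{2.6}$$

### 2.3 The polarization functions.

The one loop functions are known [10, 11]. Let $\kappa=16\ln2/\pi$. Let $h(y)=\sqrt{q^2-y^2}$ for $|y|<q$, and $h(y)=-i\,\mathrm{sgn}(y)\sqrt{y^2-q^2}$ otherwise. In the present normalization,

$$\begin{aligned}\Pi_0&=\kappa+\frac1{h(\omega)}\Big[q^2-\frac4\pi\int_{-\infty}^\infty dy\,f\big(\tfrac{|y-\omega|}2\big)\,h(y)\Big],\\ \Pi_T&=\kappa\frac{\omega^2}{q^2}+h(\omega)\Big[1-\frac4{\pi q^2}\int_{-\infty}^\infty dy\,f\big(\tfrac{|y-\omega|}2\big)\,\frac{y^2}{h(y)}\Big].\end{aligned} \tag{2.7}$$

Define

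$$a_0=\frac{\sqrt{|u^2-q^2|}}{q^2},\qquad a_T=\frac{u^2}{q^2\sqrt{|u^2-q^2|}},\qquad b=\frac{\sinh\frac{|\omega|}2}{\cosh\frac\omega2+\cosh\frac u2},$$

so that $\int_{-q}^qa_i\,du=\pi/2$. The imaginary parts of (2.7) are

$$|\mathrm{Im}\,\Pi_i|=\frac{2|K_i|}{\pi k}\int a_i\,b\,du, \tag{2.8}$$

where the integral runs over $|u|>q$ if $K>0$, and over $|u|<q$ if $K<0$. For $K>0$, dropping the positive $\kappa$ terms from the real parts gives

$$\mathrm{Re}\,\Pi_i\ge\frac{K_i}{\pi k}\int_{-q}^qa_i\Big[\tanh\tfrac{|u+\omega|}4+\tanh\tfrac{|u-\omega|}4\Big]du . \tag{2.9}$$

Finally, change variables in (2.5) to $(q,\omega,u)$. The measure is

$$|\varepsilon\varepsilon'|\,d\varepsilon\,d\varepsilon'\,d\vartheta=\frac{q\,dq\,d\omega\,du}{2|\sin\frac\vartheta2\cos\frac\vartheta2|},$$

and the $u$ integral reproduces (2.8). For any function $\Phi(\omega,q)$, therefore,

$$\int d\mu_t\,\Phi=\frac\pi2\int_0^\infty q\,dq\int_{-\infty}^\infty\frac{d\omega}{\sinh^2\frac\omega2}\,\Phi\sum_i\frac{(\mathrm{Im}\,\Pi_i)^2}{|d_i|^2}. \tag{2.10}$$

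## 3. The Resistivity at Low Temperature.

The total rate $\int d\mu_t$ diverges, because static magnetic fields are unscreened. The same divergence affects the fermion self energy [12]. It must therefore be shown that (2.6) is finite.

In this section $t$ and $t'$ lie in any fixed interval $[0,t_1]$. The letters $c$ and $C$ denote positive constants depending only on $t_1$, and $X=1+q+|\omega|$.

### 3.1 Estimates on the gauge propagator.

For $K>0$, the bracket in (2.9) is at least $\tanh(q/8)$ when $|u|>q/2$. For $K<0$, one has $b\ge\frac12\tanh(|\omega|/2)$. Thus

$$\mathrm{Re}\,d_i\ge\frac{c\,K_i\,q}{k(1+q)}\quad(K>0),\qquad |\mathrm{Im}\,d_i|\ge\frac{|K_i|}{2k}\tanh\tfrac{|\omega|}2\quad(K<0). \tag{3.1}$$

Since $k\le q$ in the first case and $k\le|\omega|$ in the second, $|K_i|/|d_i|\le CX$ everywhere. As $d_i(t)-d_i(t')=(t-t')K_i$, it follows that

$$d\mu_{t'}\le\big(1+C|t-t'|X\big)^2\,d\mu_t . \tag{3.2}$$

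Each ratio $|\mathrm{Im}\,\Pi_i|/|d_i|$ is at most one. For $K>0$, inserting $b\le2\sinh(|\omega|/2)\,e^{-|u|/2}$ in (2.8) and using (3.1) gives a second bound:

$$\frac{|\mathrm{Im}\,\Pi_i|}{|d_i|}\le\mathcal A(q)\sinh\tfrac{|\omega|}2,\qquad \mathcal A(q)=C\,\frac{(1+q)^3}{q^3}\,e^{-q/2}.$$

Together these bound the spacelike part of the $\omega$ integral in (2.10) by a constant times $\min(\mathcal A,\,q\mathcal A^2)$. In the timelike part the first bound suffices, because $q<|\omega|$. Consequently

$$\int d\mu_t\,\max(q^2,\omega^2)\le C,\qquad \int_{X>\Lambda}d\mu_t\le Ce^{-\Lambda/3}\quad(\Lambda\ge3). \tag{3.3}$$

### 3.2 Finiteness and positivity.

Take $\phi(p)=p$. Then $\Delta=q^2$ for $K>0$, and $\Delta=u^2+|K|\le\omega^2$ for $K<0$. By (3.3), $R(t)\le C$.

For the lower bound, keep only the $i=0$ term of (2.5), in the region

$$\varepsilon=p>0,\qquad 1\le-\varepsilon'\le2,\qquad \pi/3\le\vartheta\le2\pi/3 .$$

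There $V_0\ge\frac14$ and $\Delta\ge\phi(p)^2\sin^2\vartheta$. Also $k^2$ is comparable to $p$, while $q$ and $\omega$ are comparable to $1+p$.

Equation (2.7), with $|h(y)|\le q+|y|$, gives $|d_0|\le C(1+p)^{5/2}/k$. Equation (3.1) gives $|\mathrm{Im}\,\Pi_0|\ge c(1+p)^2/k$. Hence

$$\int d\mu_t\,\Delta[\phi]\ge c\int_0^\infty g\,\phi^2\,dp,\qquad g(p)=\frac{p^{3/2}e^{-p}}{(1+p)^3}. \tag{3.4}$$

Since $\int(pw)^2g^{-1}dp$ is finite, the Cauchy–Schwarz inequality yields $R(t)\ge c$. This includes $t=0$.

### 3.3 The approach to the fixed point.

Let $\eta=|t-t'|$ be small. Choose $\phi$ with $\int pw\phi\,dp=1$ and $\int d\mu_t\,\Delta[\phi]\le8\pi R(t)+\eta$. Let $\phi_n$ be $\phi$ clipped to the interval $[-n,n]$.

Clipping projects the vector $\phi\mathbf v$ onto a disc, so $\Delta[\phi_n]\le\min(\Delta[\phi],4n^2)$. Using (3.2) for $X\le\Lambda$ and (3.3) for $X>\Lambda$,

$$\int d\mu_{t'}\,\Delta[\phi_n]\le(1+C\eta\Lambda)^2\big(8\pi R(t)+\eta\big)+Cn^2e^{-\Lambda/3}.$$

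By Hölder's inequality and (3.4), the change in the normalization is at most

$$n^{-1/2}\int pw|\phi|^{3/2}dp\le n^{-1/2}\Big(\int g\phi^2dp\Big)^{3/4}\Big(\int\frac{(pw)^4}{g^3}dp\Big)^{1/4}\le Cn^{-1/2}.$$

Now take $n=\eta^{-2}$ and $\Lambda=15\ln(1/\eta)$, and use $\phi_n$ as a trial function at $t'$. Exchanging $t$ and $t'$ gives the opposite inequality, so

$$|R(t)-R(t')|\le C\,\eta\ln(1/\eta). \tag{3.5}$$

This proves result I.

### 3.4 Concluding remarks.

- The magnetic infra red divergence does not affect the resistivity.
- At leading order in $1/N_f$ the resistivity does not vanish as $T\to0$, so (1.1) cannot be the low temperature law of the model.

## 4. The High Temperature Law at Large $N_f$.

For $t\gg1$ the Debye mass $m$ is small compared with the temperature:

$$m^2=\frac\kappa t=\frac{2N_f\,e^2\ln2}{\pi},\qquad \frac{16}{Nd_i}=\frac{e^2}{K_i+m^2\Pi_i/\kappa}.$$

Two regions contribute to $Q$ at order $e^2m$.

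### 4.1 Momentum diffusion.

The first region is scattering with $q\sim m$. For a fermion moving along $x$ one has $q_x=\omega$, $|q_y|=k$, $V_0\to1$ and $V_T\to k^2/q^2$. Equation (2.7) reduces to $\Pi_0=\kappa(1+i\omega/k)$ and $\Pi_T=\kappa\omega/(\omega+ik)$.

The rate of momentum transfers is $2e^2\omega^{-1}\mathrm{Im}F\,d\omega\,dq_y/(2\pi)^2$, where

$$F=\frac{k^2/q^2}{k^2+m^2\omega/(\omega+ik)}-\frac1{q^2+m^2(1+i\omega/k)}=\frac{m^2}{k^2+m^2}\,\frac1{(z_1-i\omega)(z_2-i\omega)}, \tag{4.1}$$

with $z_1=k^3/(k^2+m^2)$ and $z_2=(k^2+m^2)/k$. The second form follows by combining the fractions, using $q^2=(k+i\omega)(k-i\omega)$. Since $z_1z_2=k^2$,

$$k^2\int\frac{d\omega}\pi\frac{\mathrm{Im}F}\omega=\int\frac{d\omega}\pi\,\omega\,\mathrm{Im}F=\frac{m^2}{k^2+m^2}. \tag{4.2}$$

These are planar analogues of the light-cone sum rules of [13]. Here the remaining $q_y$ integral converges. The mean squared transfers per unit time along $\mathbf v$ and across it are therefore equal, with value

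$$\hat q=\tfrac12e^2m .$$

Expanding $\chi$ to first order in the transfer gives

$$Q_{\rm diff}=\frac{\hat q}{4\pi}\int_0^\infty pw\Big[(\partial_p\phi)^2+\frac{\phi^2}{p^2}\Big]dp . \tag{4.3}$$

### 4.2 Collinear annihilation.

The second region is the transverse photon pole, with $\varepsilon=p$ and $\varepsilon'=-p'$ of order one, together with the reverse process.

By (2.7), $\Pi_T=\kappa$ on the light cone for every $q$. The pole is narrow, and the imaginary part of the propagator is $\pi e^2\delta(pp'\vartheta^2-m^2)$. Also $V_T\simeq x^2\vartheta^2/4$, where $x=(p-p')/(p+p')$. The $\vartheta$ integral gives

$$Q_{\rm coll}=\frac{e^2}{256\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{\vartheta_0\,x^2\,[\phi(p)-\phi(p')]^2}{\sinh\frac{p+p'}2\cosh\frac p2\cosh\frac{p'}2}\,dp\,dp',\qquad \vartheta_0=\frac m{\sqrt{pp'}} . \tag{4.4}$$

### 4.3 The remaining regions.

Functions with $\phi(0)=0$ and bounded derivative are dense for the form $Q_{\rm diff}+Q_{\rm coll}$. For them $\Delta\le C\max(q^2,\omega^2)$, so the remainder can be estimated from (2.10). In that normalization the terms above are $O(t^{-3/2})$. The others are as follows.

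- Hard transfers away from the light cone contribute $O(t^{-2})$.
- Near the light cone at $q\sim1$, one has $d\omega\sim k\,dk$. The transverse integrand away from the pole is of order $k^3dk/(\kappa\pm tk^2)^2$. The electric one is of order $k\,dk\min(1,(tk)^{-2})$. Each gives $O(t^{-2}\ln t)$.
- The spacelike range $m\ll q\ll1$ gives $t^{-2}dq/q^2$, which is the tail already included in $\hat q$. Corrections of relative order $q$ to (4.1) give $O(t^{-2}\ln t)$.
- Timelike photons with $q,\omega\sim m$ are suppressed relative to (4.4) by $\Delta=O(m^2)$.

Substituting (4.3) and (4.4) into (2.2) gives

$$\rho\simeq\frac{\pi e^2m}{2N\lambda},\qquad \lambda=\sup_\phi\frac{\left(\int pw\phi\,dp\right)^2}{(8\pi/e^2m)\,(Q_{\rm diff}+Q_{\rm coll})}. \tag{4.5}$$

The number $\lambda$ is independent of all parameters. With $e^2=8/(N_ft)$, equation (4.5) is the law (1.3).

### 4.4 Bounds on the coefficient.

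The moments $I_j=\int_0^\infty p^jw\,dp$ are $I_1=\ln2$, $I_2=\pi^2/6$ and $I_3=\frac92\zeta(3)$.

For a lower bound take $\phi=p$. The diffusion term in the denominator of (4.5) is $2I_1$. The collinear term is

$$\frac1{16\pi}\int_0^\infty d\omega\int_{-1}^1\frac{dx\;x^4}{\sqrt{1-x^2}}\,\frac{\omega^2}{\sinh\frac\omega2\,(\cosh\frac\omega2+\cosh\frac{\omega x}2)}\le\frac3{16}\int_0^\infty\frac{y^2\,dy}{\sinh y\,(1+\cosh y)},$$

where $\cosh(\omega x/2)\ge1$ has been used. The last integral equals $\frac74\zeta(3)-2\ln2$. Therefore

$$\lambda\ge\frac{\pi^4/36}{\frac{13}8\ln2+\frac{21}{64}\zeta(3)}>1.779 . \tag{4.6}$$

For an upper bound drop $Q_{\rm coll}$. Let $\tau=\tanh(p/2)$, so that $\partial_pw=-w\tau$ and $w\tau^2=\frac23\partial_p^2w+\frac13w$. For any constant $\xi$, integration by parts gives

$$\int pw\phi\,dp=\int pw\Big[\xi\,\partial_p\phi+\big(p+\xi-\xi p\tau\big)\frac\phi p\Big]dp .$$

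By the Cauchy–Schwarz inequality,

$$\lambda\le\int pw\big[\xi^2+(p+\xi-\xi p\tau)^2\big]dp=I_3-4\xi I_2+\xi^2\big(2I_1+\tfrac13I_3\big).$$

Minimizing over $\xi$ gives

$$\lambda\le\tfrac92\zeta(3)-\frac{\pi^4/9}{2\ln2+\frac32\zeta(3)}<2.016 . \tag{4.7}$$

This completes result II.

### 4.5 Concluding remarks.

- The limit of $t^{3/2}R(t)$ lies between $5.85$ and $6.64$.
- Results I and II together show that $R(t)$ is bounded above and below by constant multiples of $(1+t)^{-3/2}$ at all temperatures.

## 5. The High Temperature Law at Fixed $N_f$.

For $T\gg e^2N_f$ the theory is weakly coupled whatever the value of $N_f$. The derivation of (4.3) used only the hard thermal loop photon propagator, so it remains valid for $p\gg m$.

Two effects that were suppressed by $1/N_f$ must now be included in $Q$. One is conversion between fermions and photons. The other is multiple scattering during collinear processes. Both belong to the effective kinetic theory of [6], but their sizes are different in the plane.

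### 5.1 The fermion thermal mass.

In Hamiltonian form, the hard thermal loop fermion propagator [14] is given by $G^{-1}=\omega-\boldsymbol\sigma\cdot\mathbf q-\Sigma$, with

$$\Sigma=\frac{M^2}2\int_0^{2\pi}\frac{d\theta_v}{2\pi}\,\frac{1-\boldsymbol\sigma\cdot\mathbf v}{\omega-\mathbf v\cdot\mathbf q+i0}. \tag{5.1}$$

In $d$ space dimensions the asymptotic mass is $M^2=(d-1)e^2\int d^dp\,(n_B+f)/[(2\pi)^dp]$. For $d=3$ this is the familiar $e^2T^2/4$. For $d=2$ it is

$$M^2=\frac{e^2}{2\pi}\int\frac{dp}{\sinh p}=\frac{e^2}{2\pi}\big[L+O(\ln L)\big], \tag{5.2}$$

because the integral is cut off at the external momentum, which is of order $M$.

Thus $m\ll M\ll1$. Fermions with momentum of order $M$ interact with photons of similar momentum with strength $e^2/M^2\sim1/L$. This makes the soft fermion sector calculable. Momenta much larger than $M$ will be called hard.

### 5.2 Fermion–photon conversion.

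A hard fermion can turn into a collinear photon and pass its charge to a soft virtual fermion. A second hard particle then absorbs that charge. The net effect is to move one unit of charge from a direction $\mathbf v$ to a direction $\mathbf v'$.

The part of $-2\,\mathrm{Im}\,\Sigma$ due to the direction $\mathbf v$ is

$$W_{\mathbf v}\,d\theta_v=M^2\,\delta(\omega-\mathbf v\cdot\mathbf q)\,\frac{1-\boldsymbol\sigma\cdot\mathbf v}2\,d\theta_v .$$

Integrating the squared amplitudes over the hard legs at each end produces one factor of $W$. The equilibrium rate of transfers is therefore

$$\int\frac{d^2q\,d\omega}{(2\pi)^3}\,w(\omega)\,\mathrm{tr}\big[W_{\mathbf v'}\,G\,W_{\mathbf v}\,G^\dagger\big]\,d\theta_v\,d\theta_{v'}, \tag{5.3}$$

with $w(\omega)\to\frac14$. This has the form of the transmission formula of [15]. By (5.2), the hard momentum at each end is distributed as $d\nu=e^2dp/(2\pi M^2\sinh p)$.

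Write $\omega=q\cos\theta$ and $k=q\sin\theta$, with $0<\theta<\pi$. The delta functions allow two directions, at angles $\pm\theta$ to $\mathbf q$, each with Jacobian $1/k$. For $\phi=1$, only transfers between these two different directions change $\chi$. The squared change, averaged over orientations, is $2\sin^2\theta$.

Put $B=M^2/2$ and $Y=k^2+B$. The eigenvalues $G_\pm$ of $G$ for $\boldsymbol\sigma\cdot\hat{\mathbf q}=\pm1$ follow from (5.1):

$$G_\pm^{-1}=\omega\mp q+\frac{iB}k\mp\frac Bq\Big(1+\frac{i\omega}k\Big).$$

Equivalently,

$$G_+\sin^2\tfrac\theta2=-\frac{k\sin\theta}{2(Y+Be^{-i\theta})},\qquad G_-\cos^2\tfrac\theta2=\frac{k\sin\theta}{2(Y-Be^{-i\theta})}.$$

The matrix element of $G$ between the two spinors selected by $W$ is the difference of these expressions. The trace in (5.3) thus becomes

$$\mathcal T=\frac{M^4}{k^2}\Big|G_+\sin^2\tfrac\theta2-G_-\cos^2\tfrac\theta2\Big|^2=\frac{4Y^2B^2\sin^2\theta}{(Y^2-B^2)^2+4Y^2B^2\sin^2\theta}. \tag{5.4}$$

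As a check, $0\le\mathcal T\le1$, as unitarity requires.

Now use $d^2q\,d\omega=2\pi k^2dk\,d\theta/\sin^2\theta$ and $\int_0^\pi\mathcal T\,d\theta=2\pi B^2/(Y^2+B^2)$. The contribution for $\phi=1$ is

$$Q_0=\frac12\int\frac{d^2q\,d\omega}{(2\pi)^3}\,\mathcal T\sin^2\theta=\frac1{4\pi}\int_0^\infty\frac{B^2k^2\,dk}{(k^2+B)^2+B^2}=\frac{\sqrt{\sqrt2-1}}{32}\,M^3 . \tag{5.5}$$

For general $\phi$, keep only the transitions with both hard momenta above some $p_0$. Convexity of the square then gives

$$Q_{\rm conv}[\phi]\ge Q_0\Big(\int_{p_0}^\infty\phi\,d\nu\Big)^2 . \tag{5.6}$$

### 5.3 Collinear equilibration.

It is shown next that collinear processes force $\phi$ to be nearly constant.

Let $\bar p=pp'/(p+p')$, and let $\ell=\bar p\vartheta$ be the relative transverse momentum of an annihilating pair. Multiple scattering is resummed [6, 16] by treating the energy mismatch as an operator in the conjugate separation $s$:

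$$H=\frac{-\partial_s^2+M^2}{2\bar p}-\frac{m^2}{2(p+p')}-i\int\frac{dq_y}{2\pi}\,\frac{e^2m^2(1-\cos q_ys)}{q_y^2(q_y^2+m^2)} .$$

The kernel in the last term is that of (4.2). The integral equals $\hat qs^2/2$ for $s\ll1/m$.

The angular integral leading to (4.4) is then replaced by the imaginary part of $\partial_s\partial_{s'}H^{-1}(s,s')$ at the origin. Let $U$ be the solution of $HU=0$ that is outgoing or decaying as $s\to+\infty$. Constructing the Green's function from $U(s)$ and $U(-s)$ shows that (4.4) still holds, with

$$\bar p\,\vartheta_0=\mathrm{Im}\,\frac{\partial_sU(0)}{U(0)} .$$

Without scattering, and with $M=0$, this returns $\vartheta_0=m/\sqrt{pp'}$.

Take $p_0=ML^4$. For $p,p'>p_0$, the momentum $(\hat q\bar p)^{1/4}$ is at least of order $ML^{5/8}$. The masses are then negligible, and $U$ is a parabolic cylinder function obeying $\partial_s^2U=-i\hat q\bar p\,s^2U$. This gives

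$$\bar p\,\vartheta_0=2\sin\frac\pi8\;\frac{\Gamma(3/4)}{\Gamma(1/4)}\,(\hat q\bar p)^{1/4}. \tag{5.7}$$

Successive splittings do not overlap in this range. Their probability per formation time is of order $M^2/[\bar p(\hat q\bar p)^{1/4}]\ll1$.

Let $\bar\phi$ be the mean of $\phi$ on $[1,2]$. In (4.4), restrict $p'$ to whichever of $[1,2]$ and $[4,5]$ is further from $p$, so that $x^2$ is bounded below. The means over the two windows are compared by the same kernel. It follows that

$$Q_{\rm coll}\ge c\,e^2\int_{p_0}^\infty\frac{dp}p\,(\hat qp)^{1/4}e^{-3p/2}\,(\phi-\bar\phi)^2 . \tag{5.8}$$

Normalize $\phi$ by $J[\phi]=J[1]$, and suppose that $Q[\phi]=O(M^3)$. The Cauchy–Schwarz inequality and (5.8) give

$$\int_{p_0}^\infty pw\,|\phi-\bar\phi|\,dp=O(M^{1/8}L^{11/16}),\qquad \int_{p_0}^\infty|\phi-\bar\phi|\,d\nu=O(L^{-13/16}).$$

States below $p_0$ form a fraction $O(p_0^2)$ of the carriers and relax faster than thermal ones, so they contribute negligibly to $J$. Hence $\bar\phi=1$ up to a power of $M$. The $\nu$-measure of these states is $O(\ln L/L)$.

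Equation (5.6) now gives $Q_{\rm conv}\ge Q_0[1-o(L^{-1/2})]$. The same estimate with the weight $w/p$ in (4.3) gives $Q_{\rm diff}\ge[1-o(1)]\,\hat qL/16\pi$. Since $\hat qL/16\pi\simeq mM^2/16$, and all other processes are non-negative,

$$Q[\phi]\ge\frac{M^3}{32}\Big[\sqrt{\sqrt2-1}+\frac{2m}M-o(L^{-1/2})\Big]. \tag{5.9}$$

### 5.4 The remaining processes.

For the matching upper bound take $\phi=1$. Exactly collinear processes then contribute nothing.

Consider Compton scattering or two-photon annihilation at a momentum scale $k\ll1$. The squared amplitude is of order $e^4$, the phase space is of order $k$, and there are two Bose factors $1/k$. The contribution to $Q$ is $e^4dk/k^2$, which is dominated by $k\sim M$. Each collinear fermion–photon pair that can be hard supplies the logarithm in (5.2).

Any further photon line of momentum at least $M$ costs $1/L$, unless it belongs to such a pair. Softer photons act on a gauge invariant quantity only through their field strength. At the scale $M$ their effect is $O(1/L)$ or smaller, up to powers of $\ln L$.

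The opening angle of collinear processes matters most at $p\sim M$. There the decay is kinematically forbidden without scattering, which costs a factor $\hat q/M^3$.

The resulting sizes are as follows.

| Process | Contribution to $Q[1]$ |
|---|---|
| Soft fermion exchange between two hard pairs | $Q_0\sim M^3$ |
| Deflection of fermions with $M\ll p\ll1$ | $\hat qL/16\pi\sim M^3L^{-1/2}$ |
| One hard pair with the other legs soft, and one-photon corrections to $Q_0$ | $M^3L^{-1}$ |
| Opening angle of collinear processes | $M^3L^{-3/2}$ |
| No hard pair | $M^3L^{-2}$ |
| Wide angle collisions of thermal particles | $e^4\sim M^4L^{-2}$ |

Only the first two rows contribute at the accuracy of (5.9), and they saturate it. With $J[1]=\ln2/2\pi$ and $T$ restored, (2.2) gives

$$\rho=\frac{\pi^2}{16N_f\ln^22}\Big(\frac MT\Big)^3\Big[\sqrt{\sqrt2-1}+\frac{2m}M+o(L^{-1/2})\Big]. \tag{5.10}$$

Inserting $M^2=e^2TL/2\pi$ and $m^2/M^2=4N_f\ln2/L$ gives result III.

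### 5.5 Concluding remarks.

- The limits $N_f\to\infty$ and $T\to\infty$ do not commute. Multiple scattering is negligible in (4.4) when $\hat qT\ll m^4$, so result II describes the window $1\ll t\ll N_f^2$.
- The second term in (1.4) is about $5.2\sqrt{N_f/L}$ times the first. It is therefore the larger one unless $L$ is very large, and both terms should be kept. Equation (1.4) is an asymptotic statement, not a numerical estimate at moderate $T/e^2$.

## 6. Comparison with Other Approaches.

The exponent in (1.1) arose from attaching the wavefunction renormalization to the current vertices. For a conserved current, the Ward identity cancels this factor against the fermion propagators, and no such factor appears in (2.6).

Result I agrees with the scaling argument of [3]. It adds a proof that the leading order constant is finite and non-zero despite the unscreened magnetic interaction, together with a bound on the rate of approach.

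An exponent slightly below one may still occur in the difference $\rho(T)-\rho(0)$. The leading irrelevant parity-even singlet operator at the fixed point has dimension $4-32(\sqrt7-2)/(3\pi^2N_f)$ at this order [17]. Scaling then suggests a correction proportional to $T^{1-0.70/N_f}$. Neither its amplitude nor the number $R(0)$ has been evaluated here. A linear resistivity from gauge fields at finite carrier density [18] is a different problem, and is not excluded by these results.

In four dimensional QED, deflection and conversion contribute at the same logarithmic order, and the distribution function must be found numerically [6]. In the plane the momentum transfer integrals converge, and the logarithms come instead from the range of carrier energies. Collinear processes are also parametrically the fastest, which fixes the distribution and allows a closed form.

The idea that fast collinear processes select a trial function is due to Kashuba and to Fritz *et al.* [19], who applied it to Coulomb scattering in graphene. There the enhancement is logarithmic. Here it is a power of $T/e^2$, and the current relaxes by a different mechanism.

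## 7. Conclusions.

The resistivity of massless QED₃ has been obtained from a gauge invariant collision term. The main points are as follows.

- At leading order in $1/N_f$, the resistivity is comparable to $N_f^{-2}(1+T/\alpha)^{-3/2}$ at every temperature. It saturates as $T\to0$, with the error bound (1.2).
- For $1\ll T/\alpha\ll N_f^2$, momentum diffusion and collinear annihilation give a $T^{-3/2}$ law with the coefficient bounds (4.6) and (4.7).
- For every fixed $N_f$, including $N_f=2$, the high temperature asymptotics are given in closed form by (1.4).
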